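\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qtn}{Problem}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\de}{\mathfrak d}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ck}{\mathcal K}
\newcommand{\ct}{\mathcal T}
\newcommand{\ap}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sat}{\mathsf{Sat}(\g,\g_0)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
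\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The codimension--3 criterion for $\BZ_2$-contractions]
{A classification-free proof of the codimension--3 criterion for $\BZ_2$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ka$ be the $\BZ_2$-contraction of a semisimple Lie algebra defined by an involution. Panyushev and Yakimova showed that the non-regular elements of $\ka^*$ form a set of codimension at least $3$ exactly when the Satake diagram of the involution has no trivial nodes. Their proof runs through the symmetric pairs of rank one and relies on Elashvili's conjecture on the index of centralisers, which was itself settled case by case. We replace both ingredients with one short lemma about the Kirillov form along a generic formal arc. Elashvili's conjecture follows from the lemma in a few lines.
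\end{abstract}
\maketitle

\section*{Introduction}

Let $\q$ be the Lie algebra of a connected algebraic group $Q$. The least dimension of a stabiliser $\q_\gamma$, $\gamma\in\q^*$, is the \emph{index} $\ind\q$, and the points with a larger stabiliser form a closed subset $\q^*_{sg}$. If $\codim\q^*_{sg}\ge n$, then $\q$ is said to have the \emph{codim--$n$ property}. These properties govern the commutative subalgebras of the Poisson algebra $\mathcal S(\q)$ obtained by the argument shift method. Given enough invariants, the codim--$2$ property gives such subalgebras the largest possible transcendence degree~\cite{bol}. Under a further condition on the degrees of the invariants, the codim--$3$ property makes them maximal~\cite{py08}.

An involution of a semisimple Lie algebra $\g$ defines a grading $\g=\g_0\oplus\g_1$. Setting the bracket on $\g_1$ to zero, one obtains the \emph{$\BZ_2$-contraction} $\ka=\g_0\ltimes\g_1$. Panyushev and Yakimova call a node of the Satake diagram $\sat$ \emph{trivial} if it is white, carries no arrow, and has no black neighbour. The main theorem of~\cite{py14} states that
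\begin{center}
\emph{$\ka$ has the codim--$3$ property if and only if\/ $\sat$ has no trivial nodes.}
\end{center}

Their proof, the only one known to us, examines the Luna strata of codimension at most $2$ in $\g_1$. In codimension $1$, it goes through the Satake diagrams of rank one, computes a stabiliser for each, and invokes the codim--$2$ theorems of~\cite{p07b} and~\cite{ppy}. It also needs the equality $\ind\g_e=\rk\g$ for centralisers, known as Elashvili's conjecture. This equality was proved for the classical algebras in~\cite{y06} and checked by computer for the exceptional ones in~\cite{dg}. The more general argument of~\cite{cm} still treats the rigid orbits type by type.

We keep from~\cite{py14} the plan of sorting the points of $\g_1$ by codimension, but use none of the results just listed and no classification. The inputs are Kostant's theorem that reductive algebras have the codim--$3$ property and the basic structure theory of symmetric pairs. The work is done by Lemma~\ref{lm:arc}. One application of it gives Elashvili's conjecture, and a second gives the codim--$2$ property in all the rank one cases at once.

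The proof of that lemma adapts a familiar device: put an element over a function field into a Borel subalgebra, and extend the Borel subalgebra by properness. This is how Ginzburg~\cite{gi} proves the theorem of Laumon and Faltings that the global nilpotent cone is Lagrangian. Our use of the Bruhat decomposition is the usual argument for the isotropy of Springer fibres, cf.~\cite[Ch.\,3]{cg}. Generic arcs through a nilpotent element go back to Kazhdan and Lusztig~\cite[\S\,9]{kl}. The link between $\ind\g_e$ and pencils of Kirillov forms is due to Bolsinov~\cite{bol} and underlies~\cite{cm}. We have not seen these ideas combined to compute the index.

Sections~\ref{s:prelim} and~\ref{s:pairs} collect standard facts on stabilisers and symmetric pairs. Section~\ref{s:arcs} contains the lemma on arcs and its consequences for centralisers. The theorem is proved in Section~\ref{s:main}, and Section~\ref{s:end} has some closing comments.

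\smallskip
\noindent{\sl Notation.} The ground field $\bbk$ is algebraically closed of characteristic zero. Throughout, $\g$ is semisimple of rank $l$, with adjoint group $G$ and Killing form $\la\ ,\ \ra$. We write $\g_x$ for the centraliser of $x$ and $\dotplus$ for a direct sum of Lie algebras. For a subalgebra $\q\subset\g$ and $\ap\in\g$, the stabiliser of the linear form $\la\ap,\cdot\,\ra|_\q$ is
\[
\q^\ap=\{x\in\q\mid \la\ap,[x,\q]\ra=0\}.
\]
The empty set has infinite codimension.

\section{Preliminaries on stabilisers and the coadjoint representation}\label{s:prelim}

A reductive Lie algebra has the codim--$3$ property, and its index equals its rank~\cite{ko}. We also need two well-known facts.

\begin{lm}\label{lm:const}
Let $V$ be a $Q$-module and $Y\subset V$ a smooth locally closed subvariety on which $\dim\q_y$ is constant. Then $\q_y{\cdot}T_yY\subset\q{\cdot}y$ for all $y\in Y$.
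\end{lm}
\begin{proof}
The stabilisers form a vector bundle over $Y$. Extend $x\in\q_y$ to a local section $\tilde x$ and differentiate $\tilde x(y'){\cdot}y'=0$ along $v\in T_yY$. This gives $x{\cdot}v=-d\tilde x(v){\cdot}y$.
\end{proof}

\begin{lm}\label{lm:central}
Suppose that $\q$ is unimodular, i.e., $\tr\ad x=0$ for all $x\in\q$.
\begin{itemize}
\item[\sf (i)] Every stabiliser $\q_\gamma$, $\gamma\in\q^*$, is unimodular.
\item[\sf (ii)] Let $D\subset\q^*$ be an irreducible $Q$-stable hypersurface and $\gamma$ a smooth point of $D$ at which $\dim\q_\gamma$ attains its minimum on $D$. If $w\in\q$ spans the annihilator of $T_\gamma D$, then $w$ lies in the centre of $\q_\gamma$.
\end{itemize}
\end{lm}
\begin{proof}
(i) The action of $\q_\gamma$ on $\q/\q_\gamma$ preserves a symplectic form, so it is traceless.

(ii) The annihilator of $\q{\cdot}\gamma$ is $\q_\gamma$. Hence $\q{\cdot}\gamma\subset T_\gamma D$ gives $w\in\q_\gamma$, and Lemma~\ref{lm:const} gives $[\q_\gamma,\q_\gamma]\subset\bbk w$. For $p\in\q_\gamma$, it follows that $[p,w]=\tr(\ad p|_{\q_\gamma})\,w$, which is zero by~(i).
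\end{proof}

\section{Symmetric pairs, Satake diagrams, and Jordan classes}\label{s:pairs}

Let $\g=\g_0\oplus\g_1$ be a $\BZ_2$-grading and $G_0\subset G$ the connected subgroup with Lie algebra $\g_0$. For $\beta\in\g_1$, set $\g_{i,\beta}=\g_i\cap\g_\beta$. Fix a Cartan subspace $\ce\subset\g_1$, i.e., a maximal subspace of commuting semisimple elements. Its dimension is the \emph{rank} of the pair $(\g,\g_0)$. The following facts are classical, see~\cite{kr}, \cite{ar} and~\cite[Ch.\,37--39]{ty}.

\begin{itemize}
\item[(S1)] The spaces $[\g_0,\beta]$ and $[\g_1,\beta]$ have the same dimension. They are the orthogonal complements of $\g_{1,\beta}$ in $\g_1$ and of $\g_{0,\beta}$ in $\g_0$, respectively. Hence $\codim_{\g_1}G_0{\cdot}\beta=\dim\g_{1,\beta}$, and $\dim\g_\beta-2\dim\g_{1,\beta}$ does not depend on $\beta$.

\item[(S2)] The semisimple and nilpotent parts of $\beta$ lie in $\g_1$, and the former is $G_0$-conjugate to an element of $\ce$. One has $\dim\g_{1,\beta}\ge\dim\ce$, with equality on a dense open set.

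\item[(S3)] There are finitely many nilpotent $G_0$-orbits in $\g_1$. Every nonzero nilpotent $e\in\g_1$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\g_0$, $f\in\g_1$.

\item[(S4)] Let $\Delta$ be the root system of a Cartan subalgebra containing $\ce$. The root spaces of the roots vanishing on $\ce$ lie in $\g_0$. The nonzero restrictions of roots to $\ce$ form a possibly non-reduced root system $\Phi$, whose Weyl group is induced by the normaliser of $\ce$ in $G_0$. For compatible positive systems, the nonzero restrictions of the simple roots of $\Delta$ form the base of $\Phi$. For $s\in\ce$,
\[
\dim\g_{1,s}=\dim\ce+N(s),\quad\text{where}\quad N(s)=\#\{\gamma\in\Delta^+\mid \gamma(s)=0,\ \gamma|_\ce\ne0\}.
\]
\end{itemize}

In the Satake diagram $\sat$, a simple root of $\Delta$ is black if it vanishes on $\ce$ and white otherwise. Two distinct white nodes are joined by an arrow if their restrictions to $\ce$ agree.

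For $s\in\ce$, write $\g_s=\z\dotplus\h$, where $\z$ is the centre and $\h=[\g_s,\g_s]$. Both summands inherit the $\BZ_2$-grading, and $\z_1\subset\ce$.

\begin{lm}\label{lm:node}
The diagram $\sat$ has a trivial node if and only if $\dim\h_1=2$ for some $s\in\ce$. For such an $s$, the reductive algebra $\h_0$ has the same rank as $\h$.
\end{lm}
\begin{proof}
After conjugation, the elements of $\Phi$ vanishing at $s$ are those spanned by a subset $I$ of the base, and every $I$ occurs. The Dynkin diagram of $\h$ then consists of the black nodes and the white nodes that restrict into $I$. Since $\dim\z_1=\dim\ce-|I|$, we have $\dim\h_1=|I|+N(s)$. Here $N(s)\ge|I|$, and $N(s)=0$ if $I$ is empty. So $\dim\h_1=2$ if and only if $|I|=N(s)=1$. This says that the diagram of $\h$ has exactly one white node and that no black node is adjacent to it; in other words, this node is trivial. In that case $\h=\mathfrak{sl}_2\dotplus\el$ with $\el\subset\g_0$, and $\h_0=\mathfrak{so}_2\dotplus\el$.
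\end{proof}

Let $s\in\ce$, let $e\in\h_1$ be nilpotent, and let $\z_1^\circ$ be the open set of all $s'\in\z_1$ with $\g_{s'}=\g_s$. The irreducible constructible set
\[
J=J(s,e)=G_0{\cdot}(\z_1^\circ+e)
\]
is a \emph{Jordan class}, cf.~\cite[39.5]{ty}. Only finitely many subalgebras $\g_s$ occur for $s\in\ce$. Hence, by (S2) and by (S3) applied to $\h$, finitely many Jordan classes cover $\g_1$.

Every $\beta\in\z_1^\circ+e$ has centraliser $\z\dotplus\h_e$, so its $G_0$-orbit has codimension $\dim\z_1+\dim\h_{1,e}$ in $\g_1$. This orbit meets $\z_1^\circ+e$ in a finite set, since a $G$-orbit meets $\ce$ in a finite set. Therefore
\begin{equation}\label{eq:class}
\codim_{\g_1}J=\dim\h_{1,e}.
\end{equation}

\section{Generic arcs and centralisers}\label{s:arcs}

\subsection{The Kirillov form along an arc}
Fix any $e\in\g$ and an irreducible closed subvariety $Y\subset\g$. Let $\ap$ be the generic point of $Y$, and let $\xi_2,\xi_3,\dots$ be elements of $\g$ whose coordinates are independent indeterminates over $\bbk(Y)$. Let $F$ be an algebraic closure of the field that these indeterminates generate over $\bbk(Y)$. Objects defined over $\bbk$ keep their names when the scalars are extended. Put
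\[
\xi=e+u\ap+u^2\xi_2+u^3\xi_3+\cdots\ \in\ M:=\g\otimes F[[u]],
\qquad \ck(x,y)=\la\xi,[x,y]\ra=\la[\xi,x],y\ra .
\]
The element $\xi$ is regular semisimple over $F((u))$. Indeed, its discriminant is nonzero already when $\xi_2$ is specialised to a regular semisimple element and $\xi_3,\xi_4,\dots$ to zero.

Let $\ct=u\,T_\ap Y+u^2M$. Derivations of $F$ act on series coefficientwise, and
\begin{equation}\label{eq:der}
\text{every element of $\ct$ equals $\partial\xi$ for some $\bbk$-derivation $\partial$ of $F$.}
\end{equation}
To see this, recall that a vector of $T_\ap Y$ is a $\bbk$-derivation $\bbk(Y)\to F$. It can be extended with prescribed values on the indeterminates, and then to $F$, because the characteristic is zero.

Call $x\in\g\otimes F((u))$ \emph{admissible} if $[\xi,x]\in\ct$. An admissible element may have a pole.

\begin{lm}\label{lm:arc}
If $x_1$ and $x_2$ are admissible, then $\ck(x_1,x_2)\in uF[[u]]$.
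\end{lm}
\begin{proof}
Choose a Borel subgroup $B\subset G$ whose Lie algebra $\be$ contains $e$. By Puiseux's theorem, $\xi$ lies in a Borel subalgebra $\be'$ defined over $F((t))$, where $t^m=u$ for some $m$. Since $G/B$ is complete and $G\to G/B$ is locally trivial, $\be'=g{\cdot}\be$ for some $g\in G(F[[t]])$. By the Bruhat decomposition, after multiplying $g$ on the right by an element of $B(F)$, we may assume that $g(0)\in B(F)\dot w$ with $\dot w\in G(\bbk)$.

By~\eqref{eq:der}, there are derivations $\partial_i$ with $\partial_i\xi=[x_i,\xi]$. Set $z_i=(\partial_ig)g^{-1}\in\g\otimes F[[t]]$. Our choice of $g(0)$ ensures that $z_i(0)\in\be$. Write $\xi=g{\cdot}\zeta$ with $\zeta\in\be\otimes F[[t]]$. Applying $\partial_i$ gives
\[
[x_i-z_i,\xi]=g{\cdot}\partial_i\zeta\in\be' .
\]
As $\xi$ is regular semisimple, $\ad\xi$ is invertible on $\g/\be'$. Hence $x_i-z_i\in\be'$. The form $\ck$ vanishes on $\be'$, because $\xi\in\be'$. So $\ck(x_1-z_1,x_2-z_2)=0$, that is,
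\[
\ck(x_1,x_2)=\ck(x_1,z_2)+\ck(z_1,x_2)-\ck(z_1,z_2).
\]
The first two terms lie in $uF[[t]]$, since $[\xi,x_i]\in uM$. The third lies in $F[[t]]$, and its constant term $\la e,[z_1(0),z_2(0)]\ra$ is zero, since all three elements belong to $\be$. Thus $\ck(x_1,x_2)\in tF[[t]]\cap F((u))=uF[[u]]$.
\end{proof}

\begin{lm}\label{lm:normal}
We have $\dim(\g_e)^\ap\ge l$. If the inequality is strict, then there are $n\ge2$ and $x,y\in M$ such that
\begin{equation}\label{eq:pair}
[\xi,x],\ [\xi,y]\in u^nM,\qquad \ck(x,y)\equiv u^n \pmod{u^{n+1}} .
\end{equation}
\end{lm}
\begin{proof}
The alternating form $\ck$ on the free $F[[u]]$-module $M$ has a radical of rank $l$. So $M$ has a basis made of $l$ vectors in the radical and mutually orthogonal pairs $x_i,y_i$ with $\ck(x_i,y_i)=u^{n_i}$. Since the Killing form is perfect on $M$, we have $[\xi,x_i],[\xi,y_i]\in u^{n_i}M$.

Discard the pairs with $n_i=0$. The constant terms of the remaining basis vectors form a basis of $\g_e$, and any two of these vectors satisfy $\ck(x,y)\equiv u\la\ap,[x(0),y(0)]\ra\pmod{u^2}$. Hence $\dim(\g_e)^\ap=l+2\,\#\{i\mid n_i\ge2\}$.
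\end{proof}

\subsection{Applications to centralisers}

\begin{thm}[Elashvili's conjecture]\label{thm:el}
For every $e\in\g$, one has $\ind\g_e=l$.
\end{thm}
\begin{proof}
Take $Y=\g$, so that $\ct=uM$ and $\ind\g_e=\dim(\g_e)^\ap\ge l$. If $x,y$ satisfied~\eqref{eq:pair} with $n\ge2$, then $u^{1-n}x$ and $u^{1-n}y$ would be admissible. But the value of $\ck$ on them has order $2-n\le0$, contrary to Lemma~\ref{lm:arc}.
\end{proof}

Now let $\g=\g_0\oplus\g_1$ be $\BZ_2$-graded.

\begin{prop}\label{pr:one}
Let $0\ne e\in\g_1$ and $\g_{1,e}=\bbk e$. Then $\q=\g_{0,e}$ has index $l-1$ and has the codim--$2$ property.
\end{prop}
\begin{proof}
Since $\g_e=\q\dotplus\bbk e$, the algebra $\q$ has index $l-1$ by Theorem~\ref{thm:el}, and it is unimodular by Lemma~\ref{lm:central}(i). Suppose that $\q^*_{sg}$ has a component $D$ of codimension $1$. Take for $Y$ the preimage of $D$ under the restriction map $\g_0\to\q^*$. Lemma~\ref{lm:central}(ii), applied over $F$, shows that
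\[
T_\ap Y=\{v\in\g_0\mid \la v,w\ra=0\}\quad\text{for some $w$ in the centre of $\q^\ap$.}
\]

As $\dim(\g_e)^\ap>l$, there are $x,y\in M$ and $n\ge2$ satisfying~\eqref{eq:pair}. Let $a_x$ be the coefficient of $u^n$ in $[\xi,x]$. From $\la\xi,[\xi,x]\ra=0$ we get $\la e,a_x\ra=0$. By (S1), the $\g_1$-component of $a_x$ therefore equals $[e,z]$ with $z\in\g_0$. Replacing $x$ by $x-u^nz$ preserves~\eqref{eq:pair} and makes $a_x\in\g_0$. We arrange $a_y\in\g_0$ in the same way. Now $u^{2-n}x$ is admissible, and $u^{1-n}x$ is admissible as soon as $\la a_x,w\ra=0$. The same holds for $y$.

\emph{Suppose that $n\ge3$.} Changing $(x,y)$ by a matrix in $SL_2(F)$, we may assume that $\la a_x,w\ra=0$. Then $u^{1-n}x$ and $u^{2-n}y$ are admissible, and the value of $\ck$ on them has order $3-n\le0$. This contradicts Lemma~\ref{lm:arc}.

\emph{Suppose that $n=2$.} We claim that $\la a_x,w\ra=0$ automatically. If $x=p+up'+u^2p''+\cdots$, then
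\[
[e,p]=0,\qquad [e,p']+[\ap,p]=0,\qquad a_x=[e,p'']+[\ap,p']+[\xi_2,p].
\]
Subtracting a scalar multiple of $\xi$ from $x$, we may assume that $p\in\q$. Pairing the second equation with $\q$ shows that $p\in\q^\ap$. The $\g_1$-component of that equation shows that the $\g_0$-component $p'_0$ of $p'$ lies in $\q$. Since $[e,w]=0$ and $\ap,w\in\g_0$, we obtain
\[
\la a_x,w\ra=\la\ap,[p'_0,w]\ra+\la\xi_2,[p,w]\ra .
\]
The first term vanishes because $w\in\q^\ap$, and the second because $w$ is central in $\q^\ap$. Likewise $\la a_y,w\ra=0$. So $u^{-1}x$ and $u^{-1}y$ are admissible, while the value of $\ck$ on them has order $0$. This again contradicts Lemma~\ref{lm:arc}.
\end{proof}

\begin{prop}\label{pr:two}
Let $e\in\g_1$ be a nonzero nilpotent element with $\dim\g_{1,e}=2$. Then $\ind\g_{0,e}=l-2$.
\end{prop}
\begin{proof}
By (S2), the pair $(\g,\g_0)$ has rank $2$ or $1$.

In rank $2$, the orbit $G_0{\cdot}e$ has maximal dimension. Lemma~\ref{lm:const} and (S1) show that $[\g_{0,e},\g_1]\subset[\g_0,e]$ is orthogonal to $\g_{1,e}$, whence $[\g_{0,e},\g_{1,e}]=0$. The plane $\g_{1,e}$ is abelian, since it contains $e$. Thus $\g_e=\g_{0,e}\dotplus\bbk^2$, and Theorem~\ref{thm:el} applies.

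In rank $1$, take a triple $(e,h,f)$ as in (S3), and let $\g(j)$ be the $j$-eigenspace of $\ad h$. The element $e+f\in\g_1$ is $G$-conjugate to $h$, so we may take $\ce=\bbk(e+f)$. Then $\dim\g_{1,e+f}=1$, and (S1) gives $\dim\g_e=\dim\g(0)+2$. On the other hand, $\dim\g_e=\dim\g(0)+\dim\g(1)$ by $\mathfrak{sl}_2$-theory. So $\dim\g(1)=2$.

Both $1$ and $2$ are therefore values of the rank one system $\Phi$ on $e+f$. Hence the values are exactly $\pm1,\pm2$, and every simple root of $\Delta$ takes the value $0$ or $1$. It follows that $\g(j)=0$ for $j>2$ and that $\g(2)=[\g(1),\g(1)]$, which forces $\g(2)=\bbk e$. Consequently,
\[
\g_e=\de\oplus\g(1)\oplus\bbk e,\qquad \g(0)=\de\dotplus\bbk h,
\]
where $\de=\g(0)\cap\g_e$ is reductive of rank $l-1$. As $[\g(1),\g(1)]\subset\g_1$ is nonzero, $\g(1)$ has a basis $y\in\g_0$, $y'\in\g_1$ with $[y,y']=e$. Then $\g_{1,e}=\bbk e\oplus\bbk y'$ and $\g_{0,e}=\de\oplus\bbk y$. The algebra $\de$ acts on $y$ and $y'$ by opposite characters $\pm\chi$, and $\chi\ne0$ because root spaces are one-dimensional. So $\g_{0,e}$ is the direct sum of $\ker\chi$, which is reductive of rank $l-2$, and the non-abelian algebra of dimension $2$, which has index $0$.
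\end{proof}

\section{The codimension--3 property for $\BZ_2$-contractions}\label{s:main}

\begin{thm}[{\cite[Theorem\,4.1]{py14}}]\label{thm:main}
Let $\g=\g_0\oplus\g_1$ be a $\BZ_2$-graded semisimple Lie algebra. Then $\ka=\g_0\ltimes\g_1$ has the codim--$3$ property if and only if\/ $\sat$ has no trivial nodes.
\end{thm}
\begin{proof}
Identify $\ka^*$ with $\g_0\oplus\g_1$ by the Killing form. The stabiliser of $\eta=(\ap,\beta)$ consists of the pairs $(x_0,x_1)$ with $[\beta,x_0]=0$ and $[\ap,x_0]+[\beta,x_1]=0$. By (S1), the second equation can be solved for $x_1$ exactly when $[\ap,x_0]$ is orthogonal to $\g_{0,\beta}$. This gives the standard formula (cf.~\cite{ra}, \cite[Prop.\,5.5]{p07a})
\[
\dim\ka_\eta=\dim\g_{1,\beta}+\dim(\g_{0,\beta})^\ap .
\]
Let $J=J(s,e)$ be a Jordan class and $d=\codim_{\g_1} J$. By~\eqref{eq:class}, $d=\dim\h_{1,e}$. For $\beta\in\z_1^\circ+e$, we have $\g_\beta=\z\dotplus\h_e$ and $\dim\z=l-\rk\h$, so
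\begin{equation}\label{eq:stab}
\dim\ka_\eta-l=\dim(\h_{0,e})^\ap-(\rk\h-d).
\end{equation}
If $d=0$, then $e=0$ and $\h_{0,e}=\h$. Applying~\eqref{eq:stab} to the dense class, we see that $\ind\ka=l$. Hence the part of $\ka^*_{sg}$ lying over an arbitrary class $J$ has codimension $d+\codim S_J$ in $\ka^*$, where
\[
S_J=\{\gamma\in(\h_{0,e})^*\mid \dim(\h_{0,e})_\gamma>\rk\h-d\}.
\]
Since finitely many classes cover $\g_1$, the codim--$3$ property holds if and only if $\codim S_J\ge3-d$ for every class with $d\le2$. We apply Section~\ref{s:arcs} to the pair $(\h,\h_0)$.

\begin{itemize}
\item If $d=0$, then $S_J=\h^*_{sg}$ has codimension at least $3$ by Kostant's theorem.
\item If $d=1$, then $e\ne0$, for otherwise $\h_1$ would be a one-dimensional ideal of $\h$. So $\h_{1,e}=\bbk e$, and $\codim S_J\ge2$ by Proposition~\ref{pr:one}.
\item If $d=2$ and $e\ne0$, then $\codim S_J\ge1$ by Proposition~\ref{pr:two}.
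\item If $d=2$ and $e=0$, then $\dim\h_1=2$. By Lemma~\ref{lm:node}, $\ind\h_0=\rk\h$, so $S_J$ is the whole of $\h_0^*$ and the required inequality fails.
\end{itemize}

By Lemma~\ref{lm:node}, a class of the last kind exists if and only if $\sat$ has a trivial node.
\end{proof}

\section{Concluding remarks and an open problem}\label{s:end}

1) In~\cite{py14}, Theorem~\ref{thm:main} is combined with~\cite{py08} to produce maximal commutative subalgebras of $\mathcal S(\ka)$. That step also needs the algebra of symmetric invariants of $\ka$ to be polynomial. Yakimova later showed that polynomiality fails for four exceptional pairs, see~\cite[Section\,3]{y15}. Two of them, $(E_6,F_4)$ and $(E_6,\mathfrak{so}_{10}\dotplus\mathfrak{so}_2)$, have no trivial nodes. Theorem~\ref{thm:main} holds for these pairs as well, since its proof makes no use of invariants.

2) The grading enters Proposition~\ref{pr:one} in an essential way, for not every centraliser has the codim--$2$ property. If $e$ is subregular nilpotent in $G_2$, then $\g_e$ is the direct sum of a three-dimensional Heisenberg algebra and a line, and its singular set is a hyperplane.

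\begin{qtn}
Can Lemma~\ref{lm:arc} be used to give a uniform description of the nilpotent elements $e$ for which $\g_e$ has the codim--$2$ property?
\end{qtn}

\end{document}
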